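\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\normm}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}.}

\begin{document}

\title[Gevrey well-posedness for the 3D Prandtl equations]{A short proof of Gevrey well-posedness for the three-dimensional Prandtl equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

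\begin{abstract}
We give a short proof of the theorem of W.-X. Li and T. Yang that the three-dimensional Prandtl system is locally well-posed for data with tangential Gevrey index in $]1,2]$. No assumption on critical points is needed. The known cancellation is used only in the linearized equation, where any finite loss of tangential derivatives can be afforded, and Newton's method replaces the nonlinear a priori estimate. For constant outer flows we obtain the theorem as it was stated. For general outer flows, two examples show that the statement has to be corrected. We prove it after a dilation of the normal variable and an adjustment of the weights.
\end{abstract}

\subjclass[2020]{35Q35, 76D10}
\keywords{Prandtl equations, Gevrey class, Newton's method}

\maketitle

\section{Introduction and main results}

When a slightly viscous incompressible fluid sticks to a wall, its velocity passes from zero to that of an Euler flow across a thin layer. The Prandtl system is the formal description of this layer. It has diffusion only in the normal direction, while its normal velocity costs one tangential derivative. Its Cauchy theory therefore requires either a structural assumption or very regular data.

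In two dimensions, monotone data of finite regularity were treated by Oleinik \cite{OS}, and by energy methods in \cite{AWXY,MW}. Analytic data were treated in \cite{SC,KV}. Without monotonicity, G\'erard-Varet and Dormy \cite{GD} found perturbations of tangential frequency $k$ that grow at the rate $|k|^{1/2}$, which points to the Gevrey index $2$. For data with a curve of non-degenerate critical points, the index $7/4$ was reached in \cite{GM} and the index $2$ in \cite{LY2}. Dietert and G\'erard-Varet \cite{DG} then removed the structural assumption.

In three dimensions the secondary flow creates further instabilities \cite{LWY}. Li and Yang \cite{LY} obtained well-posedness for Gevrey index in $]1,2]$ when one velocity component has non-degenerate critical points. For zero outer flow, Li, Masmoudi and Yang \cite{LMY} removed this assumption, and theirs is the simplest proof that we know. It combines the auxiliary function of \cite{DG} with a new cancellation, and closes a nonlinear Gevrey estimate for the velocity and six auxiliary functions.

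In this paper we show that no such estimate is needed. We apply the cancellation of \cite{LMY} to the linearized equation only. One elementary commutator inequality then gives a crude linear estimate, and both existence and uniqueness follow from it.

Write $x=(x_1,x_2)\in\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ and $\Omega=\mathbb T^2\times\mathbb R_+$. The operators $\nabla=(\p_1,\p_2)$, $\dv$ and $\p^\alpha$ act in $x$. The Prandtl system for the tangential velocity $u=(u_1,u_2)$ is
\begin{equation}\label{prandtl}
\left\{
\begin{aligned}
&\p_tu+u\cdot\nabla u+w\p_zu-\p_z^2u+\nabla p=0,\qquad w=-\int_0^z\dv u\,d\tilde z,\\
&u|_{z=0}=0,\qquad \lim_{z\to+\infty}u=U(t,x),\qquad u|_{t=0}=u_0,
\end{aligned}
\right.
\end{equation}
where the outer flow obeys Bernoulli's law $\p_tU+U\cdot\nabla U+\nabla p=0$. We fix $\ell>3/2$ and $\kappa\geq1$, and give the $j$-th normal derivative of the $i$-th component the weight $m_{ij}$, where
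\begin{equation}\label{weights}
(m_{1j})_{j=0}^5=(\ell-1,\ell,\ell+1,\dots,\ell+1),\qquad
(m_{2j})_{j=0}^5=(\kappa+1,\kappa+2,\dots,\kappa+2).
\end{equation}

\begin{definition}[Tangential Gevrey spaces]
Let $\jz=(1+z^2)^{1/2}$. The space $X^m_{\rho,\sigma}$ consists of the fields $v=(v_1,v_2)$ on $\Omega$ with
\[
\sup_{\alpha\in\mathbb Z_+^2}\ \max_{i=1,2}\ \max_{0\leq j\leq5}\ \frac{\rho^{|\alpha|}}{(|\alpha|!)^\sigma}\norm{\jz^{m_{ij}}\p^\alpha\p_z^jv_i}_{L^2(\Omega)}<\infty .
\]
The space $Y_{\rho,\sigma}$ consists of the functions $F(x)$ with $\sup_\alpha\rho^{|\alpha|}(|\alpha|!)^{-\sigma}\norm{\p^\alpha F}_{L^2(\mathbb T^2)}<\infty$.
\end{definition}

\begin{remark}
Up to an arbitrarily small change of $\rho$, the condition $u-U\in X^m_{\rho,\sigma}$ is the condition $u\in X_{\rho,\sigma}$ of \cite[Definition 1.2]{LY}. Indeed, the factors used there differ from ours by fixed powers of $\rho$ and $1+|\alpha|$. The weight of $u_2-U_2$ is $\kappa$ there, but Hardy's inequality raises it to $\kappa+1$ because $m_{21}=\kappa+2$.
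\end{remark}

With $\omega_0=\p_zu_0$, the compatibility conditions of \cite{LY} read, at $t=z=0$,
\begin{equation}\label{comcon}
u_0=0,\qquad \p_z^2u_0=\nabla p,\qquad \p_z^4u_0=2\omega_0\cdot\nabla\omega_0-\omega_0\dv\omega_0+\p_t\nabla p .
\end{equation}

An outer flow that depends on $x$ has two effects at large $z$. First, it dilates the layer, since $w\approx-z\dv U$. Following Kukavica and Vicol \cite{KV}, we record the dilation by the solution $\beta(t,x)$ of
\begin{equation}\label{beta}
\p_t\beta+U\cdot\nabla\beta=\dv U,\qquad \beta|_{t=0}=0 .
\end{equation}
Second, the term $(u-U)\cdot\nabla U$ can pass the slower decay of one component to the other. Accordingly we set
\[
\tilde m_{ij}=\min\{m_{1j},m_{2j}\}\ \text{ if }\ \p_{3-i}U_i\not\equiv0,\qquad \tilde m_{ij}=m_{ij}\ \text{ otherwise}.
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $1<\sigma\leq2$ and $\rho_0>0$. Assume that $U,p,\p_tp,\p_t^2p$ are bounded in $Y_{2\rho_0,\sigma}$ for small $t$, that $u_0-U(0)\in X^m_{2\rho_0,\sigma}$, and that \eqref{comcon} holds. Then there are $T>0$ and $0<\rho<2\rho_0$ such that \eqref{prandtl} has a unique solution of the form
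\begin{equation}\label{form}
u(t,x,z)=U(t,x)+v\big(t,x,e^{\beta(t,x)}z\big),\qquad v\in L^\infty\big([0,T];X^{\tilde m}_{\rho,\sigma}\big).
\end{equation}
\end{theorem}

Since $\beta=0$ when $\dv U=0$, Theorem \ref{main} contains the next statement.

\begin{theorem}\label{const}
Suppose in addition that $U$ is independent of $x$, or more generally that $\dv U=0$ and $\tilde m=m$. Then \eqref{prandtl} has a unique solution with $u-U\in L^\infty([0,T];X^m_{\rho,\sigma})$, for some $T>0$ and $0<\rho<2\rho_0$.
\end{theorem}

This is the conclusion of \cite[Theorem 1.4]{LY}, without the assumption on critical points. It includes the case $U=0$, which is the one proved in detail there \cite[Theorem 1.8]{LY}. In \cite[Theorem 1.4]{LY} the same conclusion is asserted for every outer flow, with a sketch of proof. We do not prove that assertion literally, because it is false: neither $\beta$ nor $\tilde m$ can be omitted from Theorem \ref{main}.

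\begin{proposition}\label{examples}
In each of the cases
\begin{enumerate}
\item[(a)] $U=(\sin x_1,0)$, with any $\ell$ and $\kappa$ (here $\tilde m=m$),
\item[(b)] $U=(0,\sin x_1)$, with $\ell=2$ and $\kappa=1$ (here $\beta=0$),
\end{enumerate}
there are data satisfying the hypotheses of Theorem \ref{main} and the structural assumption of \cite{LY} such that \eqref{prandtl} has no solution with $u-U\in L^\infty([0,T];X^m_{\rho,\sigma})$, for any $T,\rho>0$.
\end{proposition}

\begin{remark}
The difficulty caused by the growth of $w$ is pointed out in \cite{DG}, and handled there in two dimensions by weights that weaken with each tangential derivative. Our Gevrey bounds, like the analytic bounds of \cite{KV}, are in the dilated variable.
\end{remark}

\begin{remark}
The time regularity of the outer flow is left implicit in \cite{LY}, although $\p_t\nabla p$ enters \eqref{comcon}. We have stated what we use.
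\end{remark}

In Section \ref{sec2} we explain the method and state the linear estimate. It is proved in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} contains the proofs of Theorem \ref{main} and Proposition \ref{examples}. Only textbook facts on Sobolev spaces and linear parabolic equations are used without proof.

\section{Notations and methodology}\label{sec2}

We first write the equation for $v$. Put
\[
If=\int_0^zf\,d\tilde z,\quad Df=\dv f-\nabla\beta\cdot f,\quad a=e^{2\beta},\quad Q(v,f)=v\cdot\nabla f-(IDv)\,\p_zf .
\]
If $u$ has the form \eqref{form} and $Z=e^\beta z$, then
\[
(\p_t+u\cdot\nabla)Z=Z(\dv U+v\cdot\nabla\beta),\qquad e^\beta w=-Z(\dv U+v\cdot\nabla\beta)-(IDv)(Z).
\]
The unbounded terms cancel in the sum. Writing $z$ again for $Z$, we see that \eqref{prandtl} is equivalent to
\begin{equation}\label{eqv}
\left\{
\begin{aligned}
&\mathcal N(v):=\p_tv-a\p_z^2v+U\cdot\nabla v+v\cdot\nabla U+Q(v,v)=0,\\
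&v|_{z=0}=-U,\qquad v|_{t=0}=v_0:=u_0-U(0).
\end{aligned}
\right.
\end{equation}
For zero outer flow one has simply $\beta=0$, $a=1$, $D=\dv$ and $v=u$. The linearization of $\mathcal N$ at $v$ is
\[
\mathcal P_vf=\p_tf-a\p_z^2f+U\cdot\nabla f+f\cdot\nabla U+Q(v,f)+Q(f,v).
\]
Since $Q$ is bilinear,
\begin{equation}\label{quad}
\mathcal N(v+f)=\mathcal N(v)+\mathcal P_vf+Q(f,f),\qquad
\mathcal N(v)-\mathcal N(\tilde v)=\mathcal P_{(v+\tilde v)/2}(v-\tilde v).
\end{equation}

\subsection{Notations}
Let $L^2_\mu$ and $H^n_\mu$ be the spaces of functions $h(z)$ such that $\jz^\mu h$ lies in $L^2(\mathbb R_+)$ and $H^n(\mathbb R_+)$ respectively. The solution will first be constructed with the single weight
\[
\gamma=\min\{\ell-1,\kappa+1\}>1/2 .
\]
Let $\Lambda$ be the Fourier multiplier with symbol $\lambda_k=(1+|k|)^{1/\sigma}$, $k\in\mathbb Z^2$. We have
\begin{equation}\label{symbol}
\lambda_k\leq\lambda_{k-l}+\lambda_l,\qquad \lambda_k\leq\lambda_{k-l}\lambda_l,\qquad 1+|k|\leq\lambda_k^2,
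\end{equation}
the last inequality because $\sigma\leq2$. For $f=\sum_k\hat f_ke^{ik\cdot x}$ with values in a Banach space $B$, set
\[
\norm f_{r,B}^2=\sum_ke^{2r\lambda_k}\norm{\hat f_k}_B^2,\qquad
[f]_{r,B}=\sum_k\lambda_k^4e^{r\lambda_k}\norm{\hat f_k}_B\leq C\norm{\Lambda^7f}_{r,B}.
\]
The first norm is used for unknowns and the second for coefficients. We omit $B$ for functions of $x$ alone.

If $B$ is a Hilbert space, a bound $\norm{\p^\alpha f}_{L^2(\mathbb T^2;B)}\leq C\rho^{-|\alpha|}(|\alpha|!)^\sigma$ for some $\rho>0$ is equivalent to a bound on $\norm f_{r,B}$ for some $r>0$. In one direction, take $n=\lfloor c|k|^{1/\sigma}\rfloor$ with $c$ small in $\norm{\hat f_k}_B\leq C(2n^\sigma/(\rho|k|))^n$. In the other, use $|k|^n\leq(\sigma/r)^{\sigma n}(n!)^\sigma e^{r\lambda_k}$. So we may work with the Fourier norms.

We fix $r_0\in\,]0,1]$ and $T_*>0$ such that $\norm{v_0}_{3r_0,H^5_\gamma}<\infty$ and, on $[0,T_*]$,
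\begin{equation}\label{outer}
\sum_{i\leq3}\Big([\p_t^iU]_{3r_0}+[\p_t^i\beta]_{3r_0}+[\p_t^ia^{\pm1}]_{3r_0}\Big)\leq C,\qquad [a-1]_{r_0}\leq\frac12 .
\end{equation}
Lemma \ref{lembeta} below shows that this is possible. Given $K\geq1$, let $0<T_0\leq\min\{T_*,r_0/(4K)\}$. For $r_0/2\leq\rho\leq r_0$ we define
\begin{align*}
\normm f_{\rho,n}^2&=\sum_{2i+j\leq n}\int_0^{T_0}\norm{\p_t^i\p_z^jf(t)}^2_{\rho-Kt,L^2_\gamma}\,dt,\\
N_\rho(v)&=\sum_{2i+j\leq5}\ \sup_{0\leq t\leq T_0}\norm{\Lambda^9\p_t^i\p_z^jv(t)}_{\rho-Kt,L^2_\gamma}.
\end{align*}
We call $2i+j$ the order of $\p_t^i\p_z^j$. Finally,
\[
A_{\rho'}\lesssim B_\rho\qquad\text{means}\qquad A_{\rho'}\leq C(\rho-\rho')^{-C}B_\rho\quad\text{for all admissible }\rho'<\rho,
\]
with $C$ independent of the two radii. Finitely many such inequalities can be chained by inserting intermediate radii. Since $\lambda^se^{-(\rho-\rho')\lambda}\leq C_s(\rho-\rho')^{-s}$, they absorb any fixed number of tangential derivatives.

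\subsection{Difficulties and methodologies}
Set $b=U+v$, $\omega=\p_zv$ and $L=\p_t+b\cdot\nabla-a\p_z^2$. Then
\begin{equation}\label{split}
\mathcal P_vf=Lf-\omega\,I\dv f+\mathcal Rf,\qquad \mathcal Rf=f\cdot\nabla b-(IDv)\p_zf+\omega\,I(\nabla\beta\cdot f).
\end{equation}
The operator $\mathcal R$ takes no tangential derivative of $f$, so the only bad term is $\omega\,I\dv f$.

\step{The cancellation} Write $f=g+\omega\Phi$, where $L\Phi=I\dv f$, and let $H=\p_z\Phi$. The bad term disappears from the equation for $g$, and the only loss left is a term $\dv g$ in the equation for $H$. If $g$ is measured with one more factor $\Lambda$ than $H$, each equation loses one factor $\Lambda$, and the decreasing radius $\rho-Kt$ compensates for it. For $f=\p_iu$ this substitution is due to \cite{LMY}, and the auxiliary function goes back to \cite{DG}. A similar $2\times2$ system is used for linearized shear flows in \cite{DK}.

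\step{The nonlinear problem} In an a priori estimate, $f$ is a derivative of $v$. The coefficients $\omega$, $\p_z\omega$, $L\omega$ are then no smoother than the unknown, and every derivative in every product must be counted exactly. This accounts for much of the work in \cite{LY,DG,LMY,WWZ}. In Newton's method the coefficients come from the previous iterate. They have a larger Gevrey radius, hence as many extra derivatives as we like, and the quadratic convergence overcomes the resulting powers of $(\rho-\rho')^{-1}$. Thus we need no Leibniz sums with factorial weights, no distinction between $\sigma\geq3/2$ and $\sigma<3/2$, and no regularization of the nonlinear system. By \eqref{quad}, uniqueness is also a linear statement.

Newton's method with shrinking radii is the classical scheme of Kolmogorov, used for Cauchy problems by Nirenberg \cite{Ni}. A Nash--Moser scheme was applied to monotone Prandtl flows in \cite{AWXY}.

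\subsection{The linear estimate}

\begin{theorem}\label{linear}
For every $M>0$ there is $K\geq1$ with the following property. Let $r_0/2<\rho\leq r_0$, let $v$ be real with $N_\rho(v)\leq M$, and let $\normm F_{\rho,0}<\infty$. Then the problem
\begin{equation}\label{lin}
\mathcal P_vf=F,\qquad f|_{z=0}=0,\qquad f|_{t=0}=0
\end{equation}
has exactly one solution with $\normm f_{r_0/2,2}<\infty$, and
\begin{equation}\label{low}
\normm f_{\rho',2}\lesssim\normm F_{\rho,0}.
\end{equation}
If $\normm F_{\rho,4}<\infty$ and $F=\p_tF=0$ at $t=0$, then
\begin{equation}\label{high}
\normm f_{\rho',6}\lesssim\normm F_{\rho,4}.
\end{equation}
The constants depend on $v$ only through $M$.
\end{theorem}

We collect the inequalities needed in the proof. Part (ii) is a commutator estimate of the kind used in \cite{LO,WWZ}.

\begin{lemma}\label{basic}
Let $0\leq r\leq1$ and $0\leq s\leq1$.

\noindent(i) If $\mathcal B:B_1\times B_2\to B_3$ is bilinear with norm $C_0$, then
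\[
\norm{\Lambda^s\mathcal B(c,h)}_{r,B_3}\leq C_0[c]_{r,B_1}\norm{\Lambda^sh}_{r,B_2},\qquad
[\mathcal B(c,h)]_{r,B_3}\leq C_0[c]_{r,B_1}[h]_{r,B_2}.
\]
This applies to the product $L^\infty\times L^2_\mu\to L^2_\mu$, and, if $\mu\leq\gamma$, to the map $(c,h)\mapsto c\,Ih$ from $L^2_\gamma\times L^2_\mu$ to $L^2_\mu$.

\noindent(ii) If $b$ is a real vector field, then
\[
\big|\big(\Lambda^s(b\cdot\nabla h),\Lambda^sh\big)_{r,L^2}\big|\leq C[b]_{r,L^\infty}\norm{\Lambda^{s+1/2}h}_{r,L^2}^2 .
\]

\noindent(iii) Let $r\leq\rho-Kt$. At time $t$, the derivatives $\p_t^i\p_z^j$ of $v$ and $\nabla v$ are bounded by $CN_\rho(v)$ in $[\,\cdot\,]_{r,L^2_\gamma}$ up to order $5$, and in $[\,\cdot\,]_{r,L^\infty}$ up to order $4$. The latter bound also holds for the derivatives of $IDv$. For $2i+j\leq4$,
\begin{equation}\label{Qest}
\norm{\p_t^i\p_z^jQ(v,f)}_{r,L^2_\gamma}+\norm{\p_t^i\p_z^jQ(f,v)}_{r,L^2_\gamma}
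\leq CN_\rho(v)\sum_{i'\leq i,\ j'\leq j+1}\norm{\Lambda^2\p_t^{i'}\p_z^{j'}f}_{r,L^2_\gamma}.
\end{equation}

\noindent(iv) We have $N_{\rho'}(f)\lesssim\normm f_{\rho,6}$ and $\normm{Q(f,f)}_{\rho',4}\lesssim\normm f_{\rho,6}^2$.
\end{lemma}

\begin{proof}
Let $\nu_k=\lambda_k^se^{r\lambda_k}$. By \eqref{symbol} we have $\nu_k\leq\nu_{k-l}\nu_l$, and the same holds with $s=4$. So (i) is Young's inequality for convolutions. For the last map in (i), note that $|Ih(z)|\leq C\jz^{\gamma-\mu}\norm h_{L^2_\mu}$ because $\jz^{-\gamma}\in L^2$.

For (ii), let $\tilde h=\Lambda^se^{r\Lambda}h$. The term $(b\cdot\nabla\tilde h,\tilde h)=-\frac12((\dv b)\tilde h,\tilde h)$ obeys the bound. What remains is the commutator of $\Lambda^se^{r\Lambda}$ with $b\cdot\nabla$, whose Fourier kernel is $i(\nu_k-\nu_l)\,\hat b_{k-l}\cdot l$. The inequality $|y^{1/\sigma}-1|\leq|y-1|$ with $y=(1+|k|)/(1+|l|)$ gives $|\lambda_k-\lambda_l|\,|l|\leq|k-l|\lambda_l$. Also $|\log\nu_k-\log\nu_l|\leq2|\lambda_k-\lambda_l|$. Hence
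\[
|\nu_k-\nu_l|\,|l|\leq2|k-l|\,\lambda_l\,\nu_{k-l}\nu_l\leq2\lambda_k^{1/2}\,\big(\lambda_{k-l}^4e^{r\lambda_{k-l}}\big)\,\lambda_l^{1/2}\nu_l ,
\]
and Young's inequality gives (ii).

The first assertions of (iii) follow from $|k|\leq\lambda_k^2$, from \eqref{outer}, and from the embeddings $H^1_\gamma\subset L^\infty$ and $L^2_\gamma\subset L^1$. Expand the left side of \eqref{Qest}. Up to factors $\p_t^{i'}\nabla\beta$, each term is of the form $ch$ or $c\,Ih$, where $h$ is a derivative of $f$ controlled by the right side. The coefficient $c$ is a derivative of $v$, $\nabla v$ or $IDv$ of order at most $4$ in the first case, and a derivative of $v$ of order at most $5$ in the second. So (i) applies.

For (iv), apply the embedding $H^1_tL^2_z\cap L^2_tH^2_z\subset C_tH^1_z$ to $\jz^\gamma\Lambda^9e^{(\rho'-Kt)\Lambda}\p_t^i\p_z^jf$ with $2i+j\leq4$. This gives the first inequality. The second follows from the first and \eqref{Qest}.
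\end{proof}

\section{Estimate on transport-diffusion systems}\label{sec3}

This section contains the only energy estimate of the paper. Fix $\mu_i\in\mathbb R$ and $s_i\in\{0,1\}$, and for a vector $Y=(Y_i)$ put $|Y|_r^2=\sum_i\norm{\Lambda^{s_i}Y_i}^2_{r,L^2_{\mu_i}}$. Consider on $[0,T_0]$ the problem
\begin{equation}\label{system}
(\p_t+b\cdot\nabla-a\p_z^2)Y+\mathcal MY=G,\qquad Y|_{t=0}=Y^0,
\end{equation}
with a homogeneous Dirichlet or Neumann condition at $z=0$ for each component. Here $b(t,x,z)$ and $a(t,x)$ are real, and $\mathcal M(t)$ is a real linear operator, measurable in $t$. By a solution we mean a weak solution such that $\int_0^{T_0}(|Y|_{\rho'-Kt}^2+|\p_zY|_{\rho'-Kt}^2)\,dt$ is finite for some $\rho'>KT_0$.

\begin{proposition}\label{energy}
Let $KT_0<\rho\leq1$. Assume that for $t\leq T_0$ and $0\leq r\leq\rho-Kt$,
\begin{equation}\label{hyp}
[b]_{r,L^\infty}\leq M_1,\qquad[a-1]_r\leq\tfrac12,\qquad|\Lambda^{-1/2}\mathcal MY|_r\leq M_1\big(|\Lambda^{1/2}Y|_r+|\p_zY|_r\big),
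\end{equation}
and that $K$ is large enough in terms of $M_1$ and the $\mu_i$. If the right side of \eqref{en1} is finite, then \eqref{system} has a unique solution, and
\begin{equation}\label{en1}
\sup_{t\leq T_0}|Y|^2_{\rho-Kt}\leq|Y^0|_\rho^2+\int_0^{T_0}|G|^2_{\rho-Kt}\,dt .
\end{equation}
If $Y^0=0$, then also
\begin{equation}\label{en2}
\sum_{2i+j\leq2}\int_0^{T_0}|\p_t^i\p_z^jY|^2_{\rho'-Kt}\,dt\lesssim\int_0^{T_0}|G|^2_{\rho-Kt}\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Replacing $Y_i$ by $\jz^{\mu_i}Y_i$ preserves the boundary conditions, and adds to $\mathcal M$ terms $a(c_1\p_z+c_0)$ with $c_0(z),c_1(z)$ bounded. So we may assume $\mu_i=0$.

\step{The estimates} Take the scalar product of \eqref{system} with $Y$ at the radius $r=\rho-Kt$. Lemma \ref{basic} (i) gives $(a\p_zY,\p_zY)_r\geq\frac12|\p_zY|_r^2$. With Lemma \ref{basic} (ii) and \eqref{hyp} we get
\[
\frac12\frac d{dt}|Y|_r^2+K|\Lambda^{1/2}Y|_r^2+\frac12|\p_zY|_r^2
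\leq CM_1|\Lambda^{1/2}Y|_r\big(|\Lambda^{1/2}Y|_r+|\p_zY|_r\big)+|G|_r|Y|_r .
\]
For large $K$ it follows that
\begin{equation}\label{en3}
\frac d{dt}|Y|_r^2+|\Lambda^{1/2}Y|_r^2+\frac12|\p_zY|_r^2\leq|G|_r^2,
\end{equation}
which implies \eqref{en1}. Now let $Y^0=0$ and $G_1=G-b\cdot\nabla Y-\mathcal MY$. By \eqref{hyp} and \eqref{en3} we have $\int|G_1|^2_{\rho'-Kt}\,dt\lesssim\int|G|^2_{\rho-Kt}\,dt$. Testing $\p_tY-a\p_z^2Y=G_1$ with $-\p_z^2Y$ at the radius $r'=\rho'-Kt$ gives
\[
\frac d{dt}|\p_zY|_{r'}^2+|\p_z^2Y|_{r'}^2\leq2|G_1|_{r'}|\p_z^2Y|_{r'} .
\]
This bounds $\p_z^2Y$, and the equation then bounds $\p_tY$. So \eqref{en2} holds.

\step{Existence and uniqueness} Project \eqref{system} onto the modes $|k|\leq n$, and approximate $Y^0$ by data in $C_c^\infty(\Omega)$. The result is a finite system of heat equations on the half-line, perturbed by a second order term of norm at most $1/2$ and by bounded terms of lower order. For zero initial values one has $\norm{\p_z^2y}_{L^2_{t,z}}\leq\norm{(\p_t-\p_z^2)y}_{L^2_{t,z}}$, so contraction on successive short intervals solves this system in $H^1_tL^2_z\cap L^2_tH^2_z$. The projection is orthogonal for all our scalar products. Hence the estimates above hold uniformly, and a weak limit solves \eqref{system}.

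Let $Y$ be a solution with $G=0$ and $Y^0=0$. After a slight decrease of $\rho'$, all tangential derivatives of $e^{(\rho'-Kt)\Lambda}Y$ lie in $L^2_tL^2_xH^1_z$. The usual energy identity for weak solutions of parabolic equations then gives \eqref{en3} with $r=\rho'-Kt$, and so $Y=0$.
\end{proof}

\begin{lemma}\label{lembeta}
The bounds \eqref{outer} hold if $r_0$ and $T_*$ are small enough.
\end{lemma}

\begin{proof}
Bernoulli's law gives the bounds on $\p_t^iU$. Apply the projection argument and the proof of \eqref{en3} to \eqref{beta}, with the variable $z$ absent. This gives $\norm{\beta(t)}^2_{\rho-Kt}\leq Ct$ for some $\rho,K>0$ and small $t$. Equation \eqref{beta} then bounds the time derivatives of $\beta$ at a smaller radius. Since $[\,\cdot\,]_r$ is an algebra norm, we obtain the bounds on $a^{\pm1}=e^{\pm2\beta}$, and $[a-1]_r\leq e^{2[\beta]_r}-1\to0$ as $t\to0$.
\end{proof}

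\section{Proof of the linear estimate}\label{sec4}

We now prove Theorem \ref{linear}, using the notation of \eqref{split}.

\subsection{Estimates on $g$ and $H$}
Suppose that $f=g+\omega\Phi$ with $\Phi=IH$, and set $E=L\Phi-I\dv f$. The product rule gives
\begin{equation}\label{id1}
\mathcal P_vf=Lg+(L\omega)IH-2a(\p_z\omega)H+\mathcal Rf+\omega E .
\end{equation}
Next, $\p_z(L\Phi)=LH+\omega\cdot\nabla\Phi$ and $\dv f=\dv g+\omega\cdot\nabla\Phi+\Phi\dv\omega$. The terms $\omega\cdot\nabla\Phi$ cancel in the difference, so
\begin{equation}\label{id2}
\p_zE=LH-\dv g-(\dv\omega)IH,\qquad E|_{z=0}=-a\p_zH|_{z=0}.
\end{equation}
This leads to the system
\begin{equation}\label{gH}
\left\{
\begin{aligned}
&Lg+(L\omega)IH-2a(\p_z\omega)H+\mathcal R(g+\omega IH)=F,\\
&LH-\dv g-(\dv\omega)IH=0,\\
&g|_{z=0}=0,\qquad\p_zH|_{z=0}=0,\qquad(g,H)|_{t=0}=0 .
\end{aligned}
\right.
\end{equation}
It has the form \eqref{system} with $Y=(g,H)$. We use the norm
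\[
|Y|_r^2=\norm{\Lambda g}^2_{r,L^2_\mu}+\norm H^2_{r,L^2_\mu},\qquad\mu=\gamma\ \text{ or }\ \mu=-\gamma .
\]
Let us check \eqref{hyp}. By Lemma \ref{basic} (i), (iii) and \eqref{outer}, the coefficients $b$, $\nabla b$, $\nabla\beta$, $IDv$, $\omega$, $\p_z\omega$, $a\p_z\omega$ are bounded in $[\,\cdot\,]_{r,L^\infty}$, and $\omega$, $\p_z\omega$, $\dv\omega$, $L\omega$ are bounded in $[\,\cdot\,]_{r,L^2_\gamma}$. The bounds depend on $M$ but not on $K$. Lemma \ref{basic} (i) therefore gives, for the two rows of $\mathcal MY$ and in the norm $\norm\cdot_{r,L^2_\mu}$,
\begin{align*}
\norm{\Lambda^{1/2}(\mathcal MY)_g}&\leq C\big(\norm{\Lambda^{1/2}g}+\norm{\Lambda^{1/2}\p_zg}+\norm{\Lambda^{1/2}H}\big),\\
\norm{\Lambda^{-1/2}(\mathcal MY)_H}&\leq\norm{\Lambda^{-1/2}\dv g}+C\norm H\leq\norm{\Lambda^{3/2}g}+C\norm H .
\end{align*}
The last inequality is the essential use of $\sigma\leq2$. Thus \eqref{hyp} holds. We choose $K$ so that Proposition \ref{energy} applies to \eqref{gH} for both values of $\mu$, and to the scalar operator $L$ with the weight $-\gamma$.

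\step{Existence} Solve \eqref{gH} with $\mu=\gamma$ and set $f=g+\omega IH$. Then $E=0$ by \eqref{id2}, so $f$ solves \eqref{lin} by \eqref{id1}. The coefficients $\omega$, $\p_z\omega$, $\p_z^2\omega$ and $\p_t\omega$ are bounded in $[\,\cdot\,]_{r,L^2_\gamma}$. Hence \eqref{low} follows from \eqref{en2} and Lemma \ref{basic} (i).

\step{Uniqueness} Let $f$ solve \eqref{lin} with $F=0$ and $\normm f_{r_0/2,2}<\infty$. Recall that $KT_0\leq r_0/4$ and $L^\infty\subset L^2_{-\gamma}$. So Proposition \ref{energy}, with the weight $-\gamma$ and $\rho=r_0/3$, provides a solution of
\[
L\Phi=I\dv f,\qquad\Phi|_{z=0}=0,\qquad\Phi|_{t=0}=0,
\]
with the regularity \eqref{en2}. Put $H=\p_z\Phi$ and $g=f-\omega\Phi$, so that $E=0$. By \eqref{id1}, the first equation of \eqref{gH} holds with $F=0$. Test $E=0$ with $\p_z\varphi$, where $\varphi$ need not vanish at $z=0$, and integrate by parts in all terms except $a\p_zH$. There are no boundary terms, and we obtain the weak form of the Neumann problem for $H$ in \eqref{gH}. Uniqueness for \eqref{gH} with $\mu=-\gamma$ gives $(g,H)=0$. Hence $f=0$.

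\subsection{Upper bound for the time and normal derivatives}
It remains to prove \eqref{high}. Write $\mathcal P_v=\p_t+\mathcal A(t)$. By \eqref{outer}, and by \eqref{Qest} applied to a function $h$ independent of time,
\[
\norm{(\p_t^i\mathcal A)(t)h}_{r,L^2_\gamma}\leq C\norm{\Lambda^2h}_{r,H^2_\gamma}\qquad\text{for }i\leq2,\ r\leq\rho-Kt .
\]
Extend $f$ and $F$ by zero to $t<0$. The quotient $f^\tau(t)=(f(t)-f(t-\tau))/\tau$, $\tau>0$, solves \eqref{lin} with the source
\[
F^\tau(t)-\tau^{-1}\big(\mathcal A(t)-\mathcal A(t-\tau)\big)f(t-\tau),
\]
where the second term is absent for $t<\tau$. The radius is larger at earlier times, and $F|_{t=0}=0$. So \eqref{low}, applied to $f$ and then to $f^\tau$, gives $\normm{f^\tau}_{\rho',2}\lesssim\normm F_{\rho,4}$ uniformly in $\tau$. Letting $\tau\to0$, we find that $\p_tf$ obeys the same bound and solves \eqref{lin} with the source $F_1=\p_tF-(\p_t\mathcal A)f$.

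This source vanishes at $t=0$, and $\normm{\p_tF_1}_{\rho',0}\lesssim\normm F_{\rho,4}$. The argument can thus be repeated once, which gives $\normm{\p_t^2f}_{\rho',2}\lesssim\normm F_{\rho,4}$. We have now bounded all $\p_t^i\p_z^jf$ with $2i+j\leq6$ and $j\leq2$. For $j=3,\dots,6$ in turn, apply $\p_t^i\p_z^{j-2}$ to
\[
\p_z^2f=a^{-1}\big(\p_tf+U\cdot\nabla f+f\cdot\nabla U+Q(v,f)+Q(f,v)-F\big).
\]
By \eqref{Qest}, the right side is controlled by $F$ and by derivatives of $f$ of order at most $6$ that contain fewer than $j$ normal derivatives. This proves \eqref{high} and completes the proof of Theorem \ref{linear}. \qed

\section{Proof of the main results}\label{sec5}

Fix $\chi\in C_c^\infty([0,1/2[)$ with $\chi=1$ near $0$.

\begin{proof}[Proof of Theorem \ref{main}]
We solve \eqref{eqv} with the weight $\gamma$, then recover the weights $\tilde m_{ij}$, and finally prove uniqueness.

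\step{The first approximation} The relations $\mathcal N(v)=0$ and $\p_t\mathcal N(v)=0$ at $t=0$ determine from $v_{(0)}=v_0$ the formal initial values $v_{(1)},v_{(2)}$ of $\p_tv,\p_t^2v$. They satisfy $\norm{v_{(i)}}_{2r_0,H^{5-2i}_\gamma}<\infty$. To find their boundary values, put $b=U+v$ and $W=-IDv$, so that \eqref{eqv} reads
\[
\p_tb+b\cdot\nabla b+W\p_zb-a\p_z^2b+\nabla p=0 .
\]
At $t=z=0$ we have $b=0$, $W=\p_tW=0$, $\p_zW=\dv U$, $\p_z^2W=-\dv\omega_0$, $a=1$ and $\p_ta=2\dv U$. There, \eqref{comcon} gives $\p_tb=\p_z^2u_0-\nabla p=0$ and
\[
\p_t^2b=2(\dv U)\p_z^2u_0+\p_z^2\p_tb-\p_t\nabla p
=\p_z^4u_0-2\omega_0\cdot\nabla\omega_0+\omega_0\dv\omega_0-\p_t\nabla p=0 .
\]
So the functions $q_i=\jz^\gamma\big(v_{(i)}+e^{-z}\p_t^iU(0)\big)$, $i\leq2$, vanish at $z=0$. Write $q_i=q_i^\flat+q_i^\sharp$ with
\[
q_i^\flat=\chi(z)\sum_{1\leq j\leq2-i}\frac{z^{2j}}{(2j)!}\,\p_z^{2j}q_i|_{z=0}.
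\]
The odd extension of $q_i^\sharp$ takes values in $H^{5-2i}(\mathbb R)$. Define
\[
v^0=-e^{-z}U+\jz^{-\gamma}\sum_{i\leq2}\frac{t^i}{i!}\Big(q_i^\flat+\chi(-t\p_z^2)q_i^\sharp\Big).
\]
Then $v^0|_{z=0}=-U$ and $\p_t^iv^0|_{t=0}=v_{(i)}$ for $i\leq2$. The norm of $\p_t^{i'}(t^i\chi(t\zeta^2))$ in $L^2(0,T_*)$ is $O(\langle\zeta\rangle^{2i'-2i-1})$. So, by Plancherel's theorem, the derivatives of $v^0$ up to order $6$ are square integrable on $[0,T_*]$ in $\norm\cdot_{2r_0,L^2_\gamma}$.

Lemma \ref{basic} (iv), whose proof also applies to a constant radius on $[0,T_*]$, has two consequences. First, $N_{r_0}(v^0)\leq M-1$ for some $M$ independent of $K$ and $T_0$. We fix $K$ by Theorem \ref{linear} for this $M$, and then fix $T_0$. Second, the derivatives of $R=\mathcal N(v^0)$ up to order $4$ are square integrable in $\norm\cdot_{r_0,L^2_\gamma}$.

By construction $R=\p_tR=0$ at $t=0$, so $R$ keeps this regularity when extended by zero to $t<0$. Let $R_T(t)=R(t-T)$. Translations are continuous in $L^2$, so
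\begin{equation}\label{small}
\normm{R-R_T}_{r_0,4}\to0\qquad\text{as }T\to0^+ .
\end{equation}
Since $R_T=0$ on $[0,T]$, it suffices to solve $\mathcal N(v)=R_T$ on $[0,T_0]$. This way of obtaining a small error is borrowed from Hamilton \cite{Ha}.

\step{Newton's iteration} Let $r_n=(1+2^{-n})r_0/2$. Given $v^n$, put $e_n=\mathcal N(v^n)-R_T$, let $f_n$ solve \eqref{lin} with $v=v^n$ and $F=-e_n$, and set $v^{n+1}=v^n+f_n$. By \eqref{quad},
\[
e_{n+1}=Q(f_n,f_n).
\]
In particular $e_n=\p_te_n=0$ at $t=0$ for every $n$. Let $\varepsilon_n=\normm{e_n}_{r_n,4}$. As long as $N_{r_n}(v^n)\leq M$, estimate \eqref{high} and Lemma \ref{basic} (iv) give
\[
\normm{f_n}_{r_{n+1},6}+N_{r_{n+1}}(f_n)\leq A^{n+1}\varepsilon_n,\qquad\varepsilon_{n+1}\leq A^{n+1}\varepsilon_n^2,
\]
with $A\geq1$ independent of $n$ and $T$. The numbers $d_n=A^{n+2}\varepsilon_n$ thus satisfy $d_{n+1}\leq d_n^2$. By \eqref{small} we can choose $T\leq T_0$ such that $d_0\leq1/2$. Then, by induction, $d_n\leq2^{-2^n}$ and
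\[
N_{r_{n+1}}(v^{n+1})\leq M-1+d_0+\dots+d_n\leq M .
\]
So the iteration continues for all $n$, and $v^n$ converges in $\normm\cdot_{r_0/2,6}$ and in $N_{r_0/2}$. The limit $v$ satisfies $\mathcal N(v)=R_T$, and hence solves \eqref{eqv} on $[0,T]$.

\step{The weights} The weights satisfy
\begin{equation}\label{wprop}
\gamma\leq\tilde m_{ij}\leq\tilde m_{i,j+1},\qquad\tilde m_{i,j+j'}\leq\tilde m_{ij}+\tilde m_{i'j'},\qquad\tilde m_{ij}\leq\tilde m_{i'j}\ \text{ if }\ \p_{i'}U_i\not\equiv0 .
\end{equation}
For the middle inequality, note from \eqref{weights} that $\tilde m_{i,j+j'}-\tilde m_{ij}\leq\min\{j',2\}\leq\tilde m_{i'j'}$. Let $\mu^n_{ij}=\min\{\tilde m_{ij},n\gamma\}$. We claim that for each $n\geq1$ there are $r,T>0$ such that
\begin{equation}\label{claim}
\sup_{t\leq T}\norm{\p_z^jv_i(t)}_{r,L^2_{\mu^n_{ij}}}<\infty\qquad(i=1,2,\ \ 0\leq j\leq5).
\end{equation}
This is known for $n=1$. Assume it for $n$, and fix $j\leq5$. The function $Y=(1-\chi)\p_z^jv$ vanishes near $z=0$ and satisfies
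\begin{multline*}
(\p_t+U\cdot\nabla-a\p_z^2)Y+W\p_zY+Y\cdot\nabla U\\
=\big[a\p_z^2-W\p_z,\chi\big]\p_z^jv-(1-\chi)\Big(\p_z^j(v\cdot\nabla v)+[\p_z^j,W]\p_zv\Big).
\end{multline*}
The first term on the right has compact support in $z$ and contains at most six normal derivatives of $v$. So it is square integrable in time with any weight.

Up to tangential derivatives and factors $\nabla\beta$, the $i$-th component of the second term is a sum of products $\p_z^{j'}v_{i'}\,\p_z^{j-j'}v_i$. One of the two factors has at most two normal derivatives, and we estimate it by $\norm{\jz^\mu h}_{L^\infty}\leq C\norm h_{H^1_\mu}$. By Lemma \ref{basic} (i) and \eqref{wprop}, the product is bounded, at a smaller radius, with the weight
\[
\mu^n_{i'j'}+\mu^n_{i,j-j'}\geq\mu^{n+1}_{ij}.
\]
By the last property in \eqref{wprop}, the operator $\mathcal MY=W\p_zY+Y\cdot\nabla U$ satisfies \eqref{hyp} with $s_i=0$ and the weights $\mu^{n+1}_{ij}$. The initial value of $Y$ has these weights too. On a shorter time interval, Proposition \ref{energy} gives a solution with these weights. It equals $Y$, by uniqueness with the weight $\gamma$. So \eqref{en1} proves \eqref{claim} for $n+1$.

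After finitely many steps we have $\mu^n_{ij}=\tilde m_{ij}$. Therefore $v\in L^\infty([0,T];X^{\tilde m}_{\rho,\sigma})$ for some $T>0$ and some $\rho>0$, which we may take smaller than $2\rho_0$.

\step{Uniqueness} Let $v,\tilde v$ be two solutions of \eqref{eqv} in this class. The equation bounds their first and second time derivatives in $H^3_\gamma$ and $H^1_\gamma$ respectively, at a positive Gevrey radius. After decreasing $r_0$, we thus have $N_{r_0}((v+\tilde v)/2)\leq M$ for some $M$ independent of $K$ and $T_0$, and $\normm{v-\tilde v}_{r_0,2}<\infty$. By \eqref{quad}, the difference $v-\tilde v$ solves \eqref{lin} around $(v+\tilde v)/2$ with $F=0$. By Theorem \ref{linear} it vanishes for $t\leq\min\{T,r_0/(4K)\}$. The bounds are uniform on $[0,T]$, so finitely many repetitions give $v=\tilde v$ on $[0,T]$.
\end{proof}

The examples that follow play no part in the proof above.

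\begin{proof}[Proof of Proposition \ref{examples}]
Let $\ell+1/2<\delta\leq\ell+1$. The structural assumption \cite[Assumption 1.1]{LY} concerns the first component $u_{0,1}$ of the datum. It asks that $\p_zu_{0,1}$ vanish exactly on one graph over $\mathbb T^2$, non-degenerately; that $|\p_zu_{0,1}|$ be comparable to $\jz^{-\delta}$ away from the graph; and that $\p_z^ju_{0,1}=O(\jz^{-\delta-1})$ for $2\leq j\leq6$. (We include the absolute value, as in \cite[Section 2]{LY}, because $\p_zu_{0,1}$ changes sign.)

Choose a smooth $\phi$ with $\phi=z$ on $[0,1/2]$ and $\phi=z^{1-\delta}$ for large $z$, whose only critical point is a non-degenerate maximum at $z=1$. Set
\[
u_0=(1-\chi)U+\tfrac12z^2\chi\nabla p+\big(A\phi(z),\psi(z)\big),
\]
where $\psi$ is smooth and supported in $z\geq1$. Then \eqref{comcon} holds for stationary $p$, and the structural assumption holds if the constant $A$ is large. Suppose that there is a solution with $u-U\in L^\infty([0,T];X^m_{\rho,\sigma})$. Below, $L^2_\mu$ denotes the weighted $L^2$ space on $\Omega$.

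\step{Case (a)} Here $p=-\frac12\sin^2x_1$. Let $\mu=\kappa+2$ and $\psi=z^{-\mu-3/4}\sin z$ for large $z$, so that $u_0-U\in X^m_{2\rho_0,\sigma}$. The function $\eta=\p_zu_2$ satisfies
\[
\p_t\eta-z\cos x_1\,\p_z\eta=\p_z^2\eta-u\cdot\nabla\eta-(w+z\cos x_1)\p_z\eta+\eta\,\p_1u_1-\p_zu_1\,\p_1u_2=:G .
\]
We have $G\in L^\infty_tL^2_\mu$, because $w+z\cos x_1$ and $\jz\p_zu_1$ are bounded and $\p_1u_2\in L^\infty_tL^2_{\mu-1}$. Take $0\leq\varphi\in C_c^\infty(]1,2[)$ with $\varphi\not\equiv0$. For large $R$, put $h=e^{t\cos x_1}$ and
\[
J(t)=\int_\Omega\sin^2x_1\;\varphi(hz/R)\,e^{-ihz}\,\eta(t,x,z)\,h\,dx\,dz .
\]
The substitution $Z=hz$ and the Cauchy--Schwarz inequality show that $|J'(t)|\leq CR^{1/2-\mu}$. On the other hand, $\sin x_1\,he^{-ihz}=(itz)^{-1}\p_1e^{-ihz}$, and $\eta,\p_1\eta\in L^\infty_tL^2_\mu$. An integration by parts in $x_1$ gives $|J(t)|\leq C(tR)^{-1}R^{1/2-\mu}$. Taking $t=R^{-1/2}$ we obtain $|J(0)|\leq CR^{-\mu}$. But $\eta|_{t=0}=z^{-\mu-3/4}\cos z+O(z^{-\mu-7/4})$, so $|J(0)|\geq cR^{1/4-\mu}$ with $c>0$. This is a contradiction for large $R$.

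\step{Case (b)} Here $p=0$, and we take $\delta=3$ and $\psi=0$. For $v=u-U$, the equations and the weights \eqref{weights} give
\[
\p_tv_1+\sin x_1\,\p_2v_1\in L^\infty_tL^2_2,\qquad\p_tv_2+v_1\cos x_1\in L^\infty_tL^2_2 .
\]
Denote the average in $x_2$ by a bar. The first relation yields $\bar v_1-A\phi\in L^\infty_tL^2_2$. Since $v_2\in L^\infty_tL^2_2$, the second then yields $tA\phi\cos x_1\in L^2_2$. This is false for $t>0$, because $\phi=z^{-2}$ for large $z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWXY} R. Alexandre, Y.-G. Wang, C.-J. Xu and T. Yang, Well-posedness of the Prandtl equation in Sobolev spaces, \emph{J. Amer. Math. Soc.} 28 (2015).

\bibitem{DK} F. De Anna and J. Kortum, Hadamard ill-posedness of the linearised Prandtl equations in Gevrey spaces, arXiv:2606.13542.

\bibitem{DG} H. Dietert and D. G\'erard-Varet, Well-posedness of the Prandtl equations without any structural assumption, \emph{Ann. PDE} 5 (2019); arXiv:1809.11004.

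\bibitem{GD} D. G\'erard-Varet and E. Dormy, On the ill-posedness of the Prandtl equation, \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem{GM} D. G\'erard-Varet and N. Masmoudi, Well-posedness for the Prandtl system without analyticity or monotonicity, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015).

\bibitem{Ha} R. S. Hamilton, Three-manifolds with positive Ricci curvature, \emph{J. Differential Geom.} 17 (1982).

\bibitem{KV} I. Kukavica and V. Vicol, On the local existence of analytic solutions to the Prandtl boundary layer equations, \emph{Commun. Math. Sci.} 11 (2013).

\bibitem{LO} C. D. Levermore and M. Oliver, Analyticity of solutions for a generalized Euler equation, \emph{J. Differential Equations} 133 (1997).

\bibitem{LMY} W.-X. Li, N. Masmoudi and T. Yang, Well-posedness in Gevrey function space for 3D Prandtl equations without structural assumption, \emph{Comm. Pure Appl. Math.} 75 (2022); arXiv:2001.10222.

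\bibitem{LY2} W.-X. Li and T. Yang, Well-posedness in Gevrey function spaces for the Prandtl equations with non-degenerate critical points, \emph{J. Eur. Math. Soc.} 22 (2020).

\bibitem{LY} W.-X. Li and T. Yang, Well-posedness in Gevrey function space for the three-dimensional Prandtl equations, arXiv:1708.08217.

\bibitem{LWY} C.-J. Liu, Y.-G. Wang and T. Yang, On the ill-posedness of the Prandtl equations in three-dimensional space, \emph{Arch. Ration. Mech. Anal.} 220 (2016).

\bibitem{MW} N. Masmoudi and T. K. Wong, Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods, \emph{Comm. Pure Appl. Math.} 68 (2015).

\bibitem{Ni} L. Nirenberg, An abstract form of the nonlinear Cauchy--Kowalewski theorem, \emph{J. Differential Geom.} 6 (1972).

\bibitem{OS} O. A. Oleinik and V. N. Samokhin, \emph{Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.

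\bibitem{SC} M. Sammartino and R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space. I, \emph{Comm. Math. Phys.} 192 (1998).

\bibitem{WWZ} C. Wang, Y. Wang and P. Zhang, On the global small solution of 2-D Prandtl system with initial data in the optimal Gevrey class, arXiv:2103.00681.

\end{thebibliography}

\end{document}
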